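\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}{\normalfont\Large\bfseries}{\S\thesection}{1em}{}
\titleformat{\subsection}{\normalfont\large\bfseries}{\S\thesubsection}{1em}{}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\UZ}{\mathcal U_{\mathbb Z}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\ev}{\mathrm e}
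\newcommand{\od}{\mathrm o}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the Drinfeld integral form of $A_2^{(2)}$:\\ a proof by a congruence modulo 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Damiani and Paolini: the divided powers of the Drinfeld generators of $A_2^{(2)}$ generate an integral form of the enveloping algebra, which has an explicit basis and whose positive and negative imaginary parts are polynomial rings. We read the commutation relations from the first column of a $3\times3$ matrix. Their integrality, and the description of the imaginary parts, follow from the fact that a certain quadratic map is multiplicative modulo $4$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Let $\g$ be the twisted affine Kac-Moody algebra of type $A_2^{(2)}$ over $\Q$, with its central element and without the derivation. Let $\U$ be its enveloping algebra, and $\UZ$ the subring generated by the divided powers of the Drinfeld generators $x_r^\pm$ ($r\in\Z$). Damiani and Paolini \cite{DP} proved that $\UZ$ is an integral form of $\U$ and found a basis of it. The basis consists of ordered products of divided powers of the real root vectors, binomials of $h_0$ and $c$, and monomials in the elements $\tilde h_{\pm k}$ defined by
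\begin{equation}\label{htilde}
\tilde h_\pm(u)=\sum_{k\ge0}\tilde h_{\pm k}u^k=\exp\Big(\sum_{r>0}(-1)^{r-1}\frac{\varepsilon_rh_{\pm r}}{r}u^r\Big),
\quad
\varepsilon_r=\begin{cases}1&\text{if }4\nmid r,\\-1&\text{if }4\mid r.\end{cases}
\end{equation}
Our purpose is to give a simpler, self-contained proof of this result, which is stated in full as theorem \ref{main}.

\medskip

The subject goes back to the work of Chevalley \cite{Ch} and Kostant \cite{Ko} on semisimple Lie algebras. For affine algebras, the ring generated by the divided powers of the Chevalley generators was described by Garland \cite{Ga} in the untwisted case and by Mitzman \cite{Mi} in general. In type $A_2^{(2)}$ the ring $\UZ$ is smaller than Mitzman's, so his theorem does not describe it. Paolini \cite{Pa} later treated all affine types, building on \cite{DP}, and Jiang and Jing \cite{JJ} studied the corresponding comparison for twisted quantum affine algebras. The proof in \cite{DP} is the only one of theorem \ref{main} that we know.

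That proof has to put $\exp(ux_r^+)\exp(vx_s^-)$ in triangular order. For $r+s$ even it uses the case of $\widehat{\mathfrak{sl}}_2$, which is established first. For $r+s$ odd it writes down a product of seven exponentials and checks it against a system of differential equations. The integrality of the middle factor is then obtained from a criterion involving the M\"obius function, together with congruences modulo every prime power for the numbers $\frac12((1+\sqrt2)^n+(1-\sqrt2)^n)$. Finally, the inclusion $\tilde h_k\in\UZ$ needs a second seven-factor formula, for $\exp(ux_0^+)\exp(vX_1^-)$, and a lemma on roots of power series.

\medskip

None of these steps is needed here. Write a Laurent polynomial in $t$ as the sum $p=p_\ev+p_\od$ of its even and odd parts, and put
$$\Theta(p)=p_\ev^2+2p_\ev p_\od-p_\od^2 .$$
This map is multiplicative modulo $4$, and it governs both the real and the imaginary part of $\UZ$, in the following way.

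The triangular factorization exists for formal reasons, and its factors can be recognized in the three-dimensional representation. A lower triangular factor with first column $(1,p,q)$ is integral as soon as $p$ and $q$ are integral and $q\equiv\Theta(p)$ modulo $4$. This is checked in one line, for all $r$ and $s$ together.

The middle factors correspond to series which are congruent to values of $\Theta$. Such series form a group, and any family in this group with leading terms $1\pm2z^n$ generates it topologically. The middle factors give one such family and $\tilde h_\pm(u)$ gives another. So their coefficients generate the same ring, and both of the required inclusions follow at once.

\medskip

Several ingredients are taken from earlier work. The use of exponential generating series is due to Mitzman and is developed in \cite{DP}. The statement, most of the notation, the elementary lemma \ref{heis} and the scheme of the final induction come from \cite{DP}. So does the use of the product over roots of unity in \S\ref{comm}, which is the classical Frobenius operator on big Witt vectors (see \cite{Ha}). The matrix realization of $\g$ is standard \cite[Ch.~8]{Ka}, as is computing with triangular factorizations in $SU_3$ (see \cite{St}, and \cite{Lo} for Tits' integral model of the twisted loop group). What we add is the description of integrality by means of $\Theta$, and the resulting proof. Apart from elementary algebra, we use only the Poincar\'e-Birkhoff-Witt (PBW) theorem and the Baker-Campbell-Hausdorff (BCH) formula \cite[Ch.~I, II]{Bo}.

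\medskip

Section \ref{comm} contains the commutative part of the argument. In section \ref{noncomm} we define $\g$ and the subrings that appear in the theorem, and combine them into a negative, a null and a positive part. In section \ref{form} we commute these three parts with one another and prove the theorem. Appendix \ref{app} records the straightening formulas which come out of the proof, and the comparison with Mitzman's form.

\section{A commutative computation}\label{comm}

In this section we study $\Theta$ and use it to find a second set of generators of the ring $\Z[\tilde h_{\pm k}\mid k>0]$.

\begin{notation}
Let
$$R=\Z[t^{\pm1}][[u,v]]\subseteq R_\Q=\Q[t^{\pm1}][[u,v]],\qquad \m=uR+vR.$$
The order of a series, its constant term and the convergence of a product always refer to the total degree in $u,v$. The sign $\equiv$ denotes congruence modulo $4R$.

For $p\in R_\Q$ let $\bar p$ be obtained from $p$ by the substitution $t\mapsto-t$. The even and odd parts of $p$ are $p_\ev=\frac12(p+\bar p)$ and $p_\od=\frac12(p-\bar p)$. They lie in $R$ if $p$ does. We set
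$$\Theta(p)=p^2-2p_\od^2=p\bar p+2p_\ev p_\od .$$
Note that $\Theta(1+p)=1+2p+\Theta(p)$, and that $\Theta(p)=p\bar p$ if $p$ is even or odd.
\end{notation}

\begin{definition}
A series $a\in1+\m$ is \emph{admissible} if $a\equiv\Theta(f)$ for some $f\in1+\m$.
\end{definition}

\begin{lemma}\label{theta}
Let $p,q\in R$.

i) If $p-q\in2R$ then $\Theta(p)\equiv\Theta(q)$.

ii) $\Theta(pq)\equiv\Theta(p)\Theta(q)$. In particular the admissible series form a group.

iii) If $a$ is admissible then $\bar a\equiv a$ and $\Theta(a)\equiv a^2$.
\end{lemma}

\begin{proof}
i) Both $p^2$ and $2p_\od^2$ are determined modulo $4$ by $p$ modulo $2$.

ii) We have $(pq)_\od=pq_\od+p_\od q-2p_\od q_\od$, so
$$\Theta(pq)\equiv p^2q^2-2p^2q_\od^2-2p_\od^2q^2\equiv(p^2-2p_\od^2)(q^2-2q_\od^2).$$

iii) If $a\equiv\Theta(f)$ then $a_\od\equiv2f_\ev f_\od$, so $a_\od\in2R$. Now use $a-\bar a=2a_\od$ and $a^2-\Theta(a)=2a_\od^2$.
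\end{proof}

For the rest of this section we fix a sign and put $z=ut^{\pm1}$. Thus $z^n$ is even or odd according to the parity of $n$.

\begin{lemma}\label{generate}
For each $n>0$ let $\gamma_n=1+m_nz^n+\cdots\in\Z[[z]]$ be admissible, with $|m_n|=2$. Then every admissible $a\in\Z[[z]]$ is a convergent product $\prod_{n>0}\gamma_n^{k_n}$ with $k_n\in\Z$.
\end{lemma}

\begin{proof}
We claim that if $a\ne1$, the first nonzero coefficient of $a-1$ is even. Write $a-1\equiv2\phi+\Theta(\phi)$ with $\phi\in\m$. By lemma \ref{theta},i) we may assume that all the nonzero coefficients of $\phi$ are odd. If $\phi=0$ the claim is clear. Otherwise let $d\geq 1$ be the order of $\phi$. Since $\Theta(\phi)$ has order at least $2d$, we have $a-1\equiv2\phi$ in degrees $\le d$. So in these degrees the coefficients of $a-1$ are even and not all zero, which proves the claim.

Hence, if $a\in1+z^n\Z[[z]]$, dividing $a$ by a suitable power of $\gamma_n$ gives an admissible element of $1+z^{n+1}\Z[[z]]$. Do this for $n=1,2,\dots$
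\end{proof}

We apply the lemma to two families. Let $\beta(z)=(1+z)^2/(1-z^4)$ and, for $n>0$,
$$\alpha_n=\Theta(1+z^n)=1+2z^n+(-1)^nz^{2n},\qquad\beta_n=\prod_{\zeta^n=1}\beta(-\zeta z).$$

\begin{lemma}\label{families}
Both $(\alpha_n)$ and $(\beta_n)$ satisfy the hypothesis of lemma \ref{generate}.
\end{lemma}

\begin{proof}
This is clear for $(\alpha_n)$. With $e=\gcd(n,4)$ we have
$$\beta_n=\frac{(1-z^n)^2}{(1-z^{4n/e})^e}=
\begin{cases}
(1-z^n)^2/(1-z^{4n})&\text{if }e=1,\\
(1+z^n)^{-2}&\text{if }e=2,\\
(1-z^n)^{-2}&\text{if }e=4.
\end{cases}$$
So the leading terms are as required. For $n$ even, $\beta_n^{-1}$ is $\Theta(1+z^n)$ or $\Theta(1-z^n)$. For $n$ odd, $\beta_n^{-1}\equiv\Theta(1-z^n)$, because
$$(1-z^n)^2(1-2z^n-z^{2n})=(1-2z^n)^2-z^{4n}\equiv1-z^{4n}.\qedhere$$
\end{proof}

Now let $h_{\pm r}$ ($r>0$) be commuting indeterminates and define $\tilde h_{\pm k}$ by \eqref{htilde}. For $k>0$, $\tilde h_{\pm k}$ is a nonzero multiple of $h_{\pm k}$ plus a polynomial in the $h_{\pm r}$ with $r<k$. Hence these elements freely generate the commutative $\Q$-algebra $\Q[h_{\pm r}\mid r>0]$. For $a\in1+z\C[[z]]$ put
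$$H(a)=\exp\Big(\frac12\sum_{r>0}\ell_rh_{\pm r}u^r\Big),\qquad\text{where }\ \ln a=\sum_{r>0}\ell_rz^r .$$
The map $H$ preserves convergent products. Moreover
$$\frac12\ln\beta(z)=\sum_{r>0}(-1)^{r-1}\frac{z^r}{r}+2\sum_{4\mid r}\frac{z^r}{r}=\sum_{r>0}(-1)^{r-1}\varepsilon_r\frac{z^r}{r},$$
so that $H(\beta(z))=\tilde h_\pm(u)$.

\begin{proposition}\label{imaginary}
The coefficients of the series $H(\alpha_n)$, $n>0$, generate the ring $\Z[\tilde h_{\pm k}\mid k>0]$.
\end{proposition}

\begin{proof}
By lemmas \ref{generate} and \ref{families}, each $H(\alpha_n)$ is a convergent product of integer powers of the $H(\beta_m)$, and conversely. So the coefficients of the two families generate the same ring.

The coefficients of $H(\beta_n)=\prod_{\zeta^n=1}\tilde h_\pm(-\zeta u)$ are polynomials in the $\tilde h_{\pm k}$. The coefficients of these polynomials are both rational numbers and algebraic integers, so they are integers. Finally $H(\beta_1)=\tilde h_\pm(-u)$, so every $\tilde h_{\pm k}$ belongs to the ring in question.
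\end{proof}

\section{The negative, null and positive parts}\label{noncomm}

\begin{definition}\label{lie}
The Lie algebra $\g$ of type $A_2^{(2)}$ has the $\Q$-basis $c$, $h_r$, $x_r^\pm$ ($r\in\Z$), $X_r^\pm$ ($r$ odd), with brackets
\begin{align*}
[h_r,h_s]&=2r(2-(-1)^r)\delta_{r+s,0}\,c,&
[h_r,x_s^\pm]&=\pm2(2-(-1)^r)x_{r+s}^\pm,\\
[x_r^+,x_s^-]&=h_{r+s}+r\delta_{r+s,0}\,c,&
[h_r,X_s^\pm]&=\pm4X_{r+s}^\pm\quad(r\text{ even}),\\
[X_r^+,X_s^-]&=8h_{r+s}+4r\delta_{r+s,0}\,c,&
[x_r^\pm,x_s^\pm]&=\pm(-1)^sX_{r+s}^\pm\quad(r+s\text{ odd}),\\
[x_r^\pm,X_s^\mp]&=\pm4(-1)^rx_{r+s}^\mp .
\end{align*}
The brackets of basis elements which do not follow from these by antisymmetry are zero. We write $\U$ for the enveloping algebra of $\g$.
\end{definition}

\begin{remark}
The algebras $\g$ and $\U$ have two gradings. One is the \emph{index}, that is the subscript, $c$ having index $0$. The other is the \emph{degree}:
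$$\deg x_r^\pm=\pm1,\qquad\deg X_r^\pm=\pm2,\qquad\deg h_r=\deg c=0.$$
We write $\g=\g^-\oplus\g^0\oplus\g^+$ according to the sign of the degree. The relations also show that
$$\Omega:\quad x_r^\pm\mapsto x_{-r}^\mp,\quad X_r^\pm\mapsto X_{-r}^\mp,\quad h_r\mapsto h_{-r},\quad c\mapsto c$$
defines an involutive antiautomorphism of $\U$.
\end{remark}

As usual $y^{(k)}=y^k/k!$ and $(1+u)^y=\exp(y\ln(1+u))=\sum_{k\geq 0}\binom yku^k$. An \emph{integral form} of a $\Q$-algebra is a subring having a $\Z$-basis which is also a $\Q$-basis of the algebra.

\begin{definition}\label{rings}
Consider the following sets of finite products:

$B^{\pm,0}$, the products $\prod_{r\text{ even}}(x_r^\pm)^{(k_r)}$;

$B^{\pm,1}$, the products $\prod_{r\text{ odd}}(x_r^\pm)^{(k_r)}$;

$B^{\pm,c}$, the products $\prod_{r\text{ odd}}(X_r^\pm)^{(k_r)}$;

$B^{0,\pm}$, the monomials $\prod_{l>0}\tilde h_{\pm l}^{\,k_l}$, see \eqref{htilde};

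$B^{0,0}$, the products $\binom{h_0}{k}\binom{c}{l}$.

\noindent We denote the $\Z$-span of $B^{i,j}$ by $\UZ^{i,j}$. Furthermore:

$\UZ^\pm$ is the ring generated by the $(x_r^\pm)^{(k)}$ ($r\in\Z$, $k\in\N$);

$\UZ^0$ is the ring generated by $\UZ^{0,-}$, $\UZ^{0,0}$ and $\UZ^{0,+}$;

$\UZ$ is the ring generated by $\UZ^+$ and $\UZ^-$.
\end{definition}

\begin{remark}\label{pbw}
The nine modules $\UZ^{i,j}$ are commutative rings: they are rings of divided powers, rings of polynomials, and the ring of integer-valued polynomials in $h_0,c$. Each is an integral form, with basis $B^{i,j}$, of the enveloping algebra of an abelian subalgebra of $\g$. Since $\g$ is the direct sum of these nine subalgebras, the PBW theorem shows that the products in
$$B=B^{-,1}B^{-,c}B^{-,0}\,B^{0,-}B^{0,0}B^{0,+}\,B^{+,1}B^{+,c}B^{+,0}$$
form a $\Q$-basis of $\U$.

All the rings of definition \ref{rings} are graded by the degree. The map $\Omega$ preserves $\UZ^0$ and exchanges $\UZ^+$ with $\UZ^-$.
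\end{remark}

\begin{lemma}\label{heis}
$\UZ^\pm=\UZ^{\pm,1}\UZ^{\pm,c}\UZ^{\pm,0}$ and $\UZ^0=\UZ^{0,-}\UZ^{0,0}\UZ^{0,+}$.
\end{lemma}

\begin{proof}
If $y,y'$ are series without constant term which commute with $[y,y']$, then $e^ye^{y'}=e^{y'}e^{[y,y']}e^y$. This gives, for $r$ even and $s$ odd,
\begin{align}
\exp(ux_r^\pm)\exp(vx_s^\pm)&=\exp(vx_s^\pm)\exp(\mp uvX_{r+s}^\pm)\exp(ux_r^\pm),\label{xx}\\
\tilde h_+(u)\tilde h_-(v)&=\tilde h_-(v)\,(1-uv)^{-4c}(1+uv)^{2c}\,\tilde h_+(u).\label{hh}
\end{align}
Solving \eqref{xx} for its middle factor shows that $\UZ^{\pm,c}\subseteq\UZ^\pm$. So in each of the two equalities the right side is contained in the left side, and it contains $1$. It remains to see that it is stable under left multiplication by the generators of the left side.

The middle factors of \eqref{xx} and \eqref{hh} have coefficients in $\UZ^{\pm,c}$ and $\UZ^{0,0}$, which are central in $\UZ^\pm$ and $\UZ^0$ respectively. Thus \eqref{xx} moves $(x_r^\pm)^{(k)}$, $r$ even, across an element of $B^{\pm,1}$, one factor at a time. In the same way \eqref{hh} moves $\tilde h_k$, $k>0$, across an element of $B^{0,-}$. For the other generators there is nothing to prove.
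\end{proof}

\section{The integral form of $A_2^{(2)}$}\label{form}

By remark \ref{pbw} and lemma \ref{heis}, the $\Z$-span of $B$ is $\UZ^-\UZ^0\UZ^+$. We have to show that this module is $\UZ$.

\subsection{Matrices}

\begin{notation}
Define linear maps $x^\pm$ and $h$ on $\Q[t^{\pm1}]$ by $x^\pm(t^r)=x_r^\pm$ and $h(t^r)=h_r$. On odd Laurent polynomials define $X^\pm$ by $X^\pm(t^r)=X_r^\pm$. These maps, and $\Omega$, are applied coefficientwise to series in $u,v$. The map $H$ of \S\ref{comm} becomes $H(a)=\exp(\frac12h(\ln a))$.

For a Lie subalgebra $\fl\subseteq\g$, let $G(\fl)\subseteq\U[[u,v]]$ be the set of the series $\exp(y)$, where $y\in\fl[[u,v]]$ has no constant term. The BCH formula expresses $\ln(e^ye^{y'})=y+y'+\frac12[y,y']+\cdots$ as a convergent sum of rational multiples of iterated brackets of $y$ and $y'$. Hence $G(\fl)$ is a group.
\end{notation}

Let $\rho:\g\to\mathfrak{sl}_3(\Q[t^{\pm1}])$ be the linear map with $\rho(c)=0$ and
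\begin{gather*}
\rho x^+(p)=2pE_{12}+\bar pE_{23},\qquad\rho x^-(p)=pE_{21}+2\bar pE_{32},\\
\rho h(p)=2\diag(p,\ \bar p-p,\ -\bar p),\qquad\rho X^+(y)=4yE_{13},\qquad\rho X^-(y)=4yE_{31}.
\end{gather*}
It is a representation. Indeed, for $y,y'$ odd, matrix multiplication gives
\begin{align*}
[\rho x^+(p),\rho x^-(q)]&=\rho h(pq),&
[\rho h(p),\rho x^\pm(q)]&=\pm\rho x^\pm((4p-2\bar p)q),\\
[\rho X^+(y),\rho X^-(y')]&=8\rho h(yy'),&
[\rho h(p),\rho X^\pm(y)]&=\pm4\rho X^\pm(p_\ev y),\\
[\rho x^\pm(p),\rho X^\mp(y)]&=\pm4\rho x^\mp(\bar py),&
[\rho x^\pm(p),\rho x^\pm(q)]&=\pm\rho X^\pm((p\bar q)_\od),
\end{align*}
and the remaining brackets vanish. These are the relations of definition \ref{lie} with $c=0$.

We extend $\rho$ to a homomorphism from $\U[[u,v]]$ to the $3\times3$ matrices over $R_\Q$. By the \emph{column} of a series we mean the first column of its image. The images of $G(\g^-)$ and $G(\g^+)$ are lower and upper unitriangular respectively, and for $\ell\in R_\Q$, $\kappa\in\Q[[u,v]]$ without constant term
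\begin{equation}\label{torus}
\rho\big(\exp(h(\ell)+\kappa c)\big)=\diag(a,\ \bar a/a,\ 1/\bar a),\qquad a=e^{2\ell}.
\end{equation}

\begin{lemma}\label{column}
Let $g\in G(\g^-)$ have column $(1,p,q)$. Then
$$g=\exp(x^-(p_\ev))\exp(x^-(p_\od))\exp(X^-(y)),\qquad4y=q-\Theta(p).$$
If $p,q\in R$ and $q\equiv\Theta(p)$, then $g\in\UZ^-[[u,v]]$.
\end{lemma}

\begin{proof}
The column of $\exp(x^-(p)+X^-(y'))$ is $(1,\,p,\,p\bar p+4y')$. So $g$ is this exponential, with $4y'=q-p\bar p$. The bracket $[x^-(p_\ev),x^-(p_\od)]=X^-(p_\ev p_\od)$ is central in $\g^-[[u,v]]$, so the BCH formula gives the stated factorization with $y=y'-\frac12p_\ev p_\od$.

Under the last hypothesis $p_\ev,p_\od,y\in\m$. Each of the three factors is then a convergent product of commuting series $\exp(ku^iv^jb)$, with $k\in\Z$ and $b$ one of the $x_r^-$ or $X_r^-$. The divided powers of $b$ lie in $\UZ^-$ by lemma \ref{heis}.
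\end{proof}

\subsection{The two commutations}

We put $\xi=ut^r$ and $\eta=vt^s$. The column of $\exp(vx_s^-)$ is $(1,\eta,\eta\bar\eta)$, and $\Theta(\eta)=\eta\bar\eta$.

\begin{proposition}\label{normal}
$\UZ^0\UZ^-\subseteq\UZ^-\UZ^0$ and $\UZ^+\UZ^0\subseteq\UZ^0\UZ^+$.
\end{proposition}

\begin{proof}
The ring $\UZ^0$ is generated by the coefficients of $\tilde h_\pm(-u)$, $(1+u)^{h_0}$ and $(1+u)^c$. Let $K$ be one of these series. Then $\rho(K)$ is given by \eqref{torus} with $a=\beta_1$, $(1+u)^2=\Theta(1+u)$ or $1$, so $a$ is admissible. Since $[\g^0,\g^-]\subseteq\g^-$, the series $K\exp(vx_s^-)K^{-1}$ belongs to $G(\g^-)$. Its column is
$$(1,p,q)=\Big(1,\ \frac{\eta\bar a}{a^2},\ \frac{\eta\bar\eta}{a\bar a}\Big).$$
By lemma \ref{theta}, $\Theta(p)\equiv\Theta(\eta/a)\equiv\eta\bar\eta/a^2\equiv q$. By lemma \ref{column}, conjugation by $K$ therefore sends every $(x_s^-)^{(l)}$, hence every $y\in\UZ^-$, into $\UZ^-[[u]]$. The first inclusion follows on taking coefficients in $Ky=(KyK^{-1})K$. The second is its image under $\Omega$.
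\end{proof}

\begin{proposition}\label{gauss}
For all $r,s\in\Z$ we have $\exp(ux_r^+)\exp(vx_s^-)=g^-g^0g^+$, where $g^\pm\in G(\g^\pm)\cap\UZ^\pm[[u,v]]$ and
$$g^0=\begin{cases}
\exp\big(\frac12h(\ln\Theta(1+uvt^{r+s}))\big)&\text{if }r+s\ne0,\\[2pt]
(1+uv)^{h_0+rc}&\text{if }r+s=0.
\end{cases}$$
In each factor, the coefficient of $u^iv^j$ is homogeneous of degree $i-j$.
\end{proposition}

\begin{proof}
Call the product $g$, and let $\fl$ be the Lie algebra generated by $x_r^+$ and $x_s^-$. It is graded by the degree, so $\fl=\fl^-\oplus\fl^0\oplus\fl^+$. If $r+s=0$, then $\fl$ is spanned by $x_r^+$, $x_{-r}^-$ and $h_0+rc$. If $r+s\ne0$, an iterated bracket of degree $0$ has index $k(r+s)$ for some $k>0$, so $\fl^0$ lies in the span of the $h_{k(r+s)}$.

\emph{Existence.} We find $g^\nu\in G(\fl^\nu)$, $\nu\in\{-,0,+\}$, by successive approximation, starting from $g^\nu=1$. Suppose that $g=g^-g^0g^+\exp(y)$ with $y\in\fl[[u,v]]$ of order at least $d\geq1$. Write $y=y^-+y^0+y^+$ and replace each $g^\nu$ by $g^\nu\exp(y^\nu)$. The new error term has order at least $d+1$, so the process converges. The homogeneity in the statement holds for $g$ and is preserved at each step.

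\emph{The middle factor.} Put $w=\xi\eta$. The column of $g$ is
$$\begin{pmatrix}1&2\xi&\xi\bar\xi\\0&1&\bar\xi\\0&0&1\end{pmatrix}
\begin{pmatrix}1\\\eta\\\eta\bar\eta\end{pmatrix}
=\begin{pmatrix}a\\\eta(1+\bar w)\\\eta\bar\eta\end{pmatrix},
\qquad a=1+2w+w\bar w=\Theta(1+w).$$
It is also the column of $g^-$ multiplied by the upper left entry of $\rho(g^0)$. So this entry is $a$. By \eqref{torus} and the description of $\fl^0$, this determines $g^0$ and gives the stated formula.

\emph{The outer factors.} The column of $g^-$ is $(1,p,q)$, with $p=\eta(1+\bar w)/a$ and $q=\eta\bar\eta/a$. As $a$ is admissible, lemma \ref{theta} gives
$$\Theta(p)\equiv\frac{\Theta(\eta)\,\Theta(1+\bar w)}{\Theta(a)}\equiv\frac{\eta\bar\eta\,\bar a}{a^2}\equiv q .$$
Hence $g^-\in\UZ^-[[u,v]]$ by lemma \ref{column}. The same computation, with $u$ and $v$ exchanged, applies to
$$\exp(vx_{-s}^+)\exp(ux_{-r}^-)=\Omega(g^+)\Omega(g^0)\Omega(g^-).$$
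It gives $\Omega(g^+)\in\UZ^-[[u,v]]$, that is $g^+\in\UZ^+[[u,v]]$.
\end{proof}

\begin{corollary}\label{null}
The coefficients of the series $g^0$, as $r$ and $s$ vary, generate $\UZ^0$. Moreover $\UZ^0\subseteq\UZ$.
\end{corollary}

\begin{proof}
If $r+s=\pm n$ with $n>0$, then $g^0$ is the series $H(\alpha_n)$ with $u^n$ replaced by $uv$. By proposition \ref{imaginary}, the coefficients of these series generate $\UZ^{0,\pm}$. The coefficients of the series $(1+uv)^{h_0}\big((1+uv)^c\big)^r$, $r\in\Z$, generate $\UZ^{0,0}$. Finally
$$g^0=(g^-)^{-1}\exp(ux_r^+)\exp(vx_s^-)(g^+)^{-1}\in\UZ[[u,v]].\qedhere$$
\end{proof}

\subsection{The basis}

\begin{theorem}[Damiani-Paolini]\label{main}
The ring $\UZ$ generated by the elements $(x_r^\pm)^{(k)}$ ($r\in\Z$, $k\in\N$) is an integral form of $\U$. Multiplication induces an isomorphism of $\Z$-modules
$$\UZ\cong\UZ^{-,1}\otimes\UZ^{-,c}\otimes\UZ^{-,0}\otimes\UZ^{0,-}\otimes\UZ^{0,0}\otimes\UZ^{0,+}\otimes\UZ^{+,1}\otimes\UZ^{+,c}\otimes\UZ^{+,0},$$
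and, with the notation of definition \ref{rings},
$$B=B^{-,1}B^{-,c}B^{-,0}\,B^{0,-}B^{0,0}B^{0,+}\,B^{+,1}B^{+,c}B^{+,0}$$
is a $\Z$-basis of $\UZ$. In particular $\UZ\cap\Q[h_{\pm r}\mid r>0]$ is the polynomial ring $\Z[\tilde h_{\pm k}\mid k>0]$.
\end{theorem}

\begin{proof}
By proposition \ref{normal}, $P=\UZ^-\UZ^0$ is a ring. Let $F_n$ be the sum of the components of $\UZ^+$ of degree at most $n$. We prove by induction on $n$ that
$$F_nP\subseteq PF_n,$$
the case $n=0$ being trivial. It is enough to show that $xy\in PF_n$ when $x$ is a product of divided powers of the $x_r^+$ of total degree $n$, and $y$ is one of the generators of $P$, namely $y\in\UZ^0$ or $y=(x_s^-)^{(l)}$. Indeed $PF_n$ is then stable under right multiplication by these generators, hence by $P$.

If $x=x'x''$ with factors of degrees $n',n''<n$, the inductive hypothesis gives
$$xy\in x'PF_{n''}\subseteq PF_{n'}F_{n''}\subseteq PF_n.$$
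So let $x=(x_r^+)^{(n)}$. If $y\in\UZ^0$, take the components of degree $n$ in the second inclusion of proposition \ref{normal}. If $y=(x_s^-)^{(l)}$, take the coefficient of $u^nv^l$ in proposition \ref{gauss}. The coefficients of $g^-g^0$ lie in $P$ by corollary \ref{null}, and those of $g^+$ which contribute have degree $i-j\le i\le n$. This completes the induction.

It follows that $P\UZ^+=\UZ^-\UZ^0\UZ^+$ is a ring. It contains the generators of $\UZ$, and it is contained in $\UZ$ by corollary \ref{null}. So it equals $\UZ$. By lemma \ref{heis} it is the $\Z$-span of $B$, and $B$ is a $\Q$-basis of $\U$ by remark \ref{pbw}. The last assertion holds because $B^{0,\pm}\subseteq B$ is a $\Q$-basis of $\Q[h_{\pm r}\mid r>0]$.
\end{proof}

\appendix

\section{Straightening formulas and Mitzman's form}\label{app}

The proof gives the straightening formulas in closed form. Let $\xi=ut^r$, $\eta=vt^s$, $w=\xi\eta$ and $a=1+2w+w\bar w$, and put
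\begin{align*}
p^-&=\frac{\eta(1+\bar w)}{a},&4y^-&=\frac{\eta\bar\eta}{a}-\Theta(p^-),\\
p^+&=\frac{\xi(1+\bar w)}{a},&4y^+&=\frac{\xi\bar\xi}{a}-\Theta(p^+).
\end{align*}
Applying lemma \ref{column} to $g^-$ and to $\Omega(g^+)$, we get for all $r,s\in\Z$
$$e^{ux_r^+}e^{vx_s^-}=e^{x^-(p^-_\ev)}\,e^{x^-(p^-_\od)}\,e^{X^-(y^-)}\;g^0\;e^{X^+(y^+)}\,e^{x^+(p^+_\od)}\,e^{x^+(p^+_\ev)},$$
with $g^0$ as in proposition \ref{gauss}. For $(r,s)=(0,1)$ this is the central formula of \cite{DP}, up to the order of the first three factors. Similarly, \eqref{torus} with $a=\beta(z)$ and $z=ut^{\pm1}$ gives
$$\tilde h_\pm(u)\,x_s^-\,\tilde h_\pm(u)^{-1}=x^-\Big(t^s\,\frac{(1-z)^2(1-z^4)}{(1+z)^4}\Big).$$

Mitzman's integral form is generated by the divided powers of the $x_r^\pm$ and of the $\frac14X_r^\pm$ (see \cite{Mi} and \cite[Appendix C]{DP}), so it contains $\UZ$. The inclusion is strict: $X_1^+$ belongs to the basis $B$, hence $\frac14X_1^+\notin\UZ$.

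\end{document}
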